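\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Quantum Fields in Curved Spacetime:}\\[0.4cm]
{\large\bf Conservation of Particle Numbers Requires\\
Flatness or Nonlocality of Infinite Range}\\[1cm]
{\large\bf Abstract}
\end{center}

We determine when a background of finite duration leaves the Minkowski
vacuum free of particles. For quantum field theories with the
Bisognano-Wichmann property, interacting or not, an evolution of finite
spatial range that takes vacuum to vacuum conserves energy and momentum.
For a free scalar field it is a spacetime translation, up to the sign of
the field. The Klein-Gordon field is then considered in a spacetime with
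a flat past. If no particles are present on a single later Cauchy surface
with bounded particle horizon, the whole past of that surface is flat.
The massless conformally coupled field is the only exception, and for it
the past is conformally flat. No symmetry, smallness, or decay at spatial
infinity is assumed. As applications, the number-conserving dynamics of
Mashkevich is shown to have infinite range, and Vachaspati's problem of
unexciting scalar backgrounds is solved in the negative for backgrounds
of finite duration.

\section*{Introduction}

In quantum field theory in curved spacetime \cite{BD,Wald}, the final and
initial annihilation operators are related by
$a_j^{\rm out}=\sum_l\{\alpha_{jl}a_l^{\rm in}+\beta_{jl}a_l^{{\rm in}\dag}\}$,
and no particles are created if and only if $\beta=0$. For one
oscillator, many time-dependent frequencies give $\beta=0$: the quanta
created at one stage are absorbed at another. The question is whether a
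field can behave in this way in all its modes at once.

Mashkevich \cite{M} claimed that the conventional theory violates the
canonical commutation relations. He replaced the wave equation by a
nonlocal dynamics with the Hamiltonian $\sum_j\omega_j(t)N_j$, and
concluded that particles are never created. The claim about commutators
is mistaken (subsection 1.3), and the conclusion holds only for the
modified dynamics. There is, however, an exact connection between
nonlocality and conservation of particle numbers, and it leads to a
criterion for the absence of particle creation.

The criteria known to us rely on symmetry or on perturbation theory.
Parker \cite{Parker} showed that a conformally invariant field is not
excited in a spatially flat Robertson-Walker universe. Weak anisotropy
was treated by Zel'dovich and Starobinsky \cite{ZS}, and plane waves
create no particles \cite{Gibbons}. Homogeneous backgrounds with
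$\beta=0$ correspond to reflectionless potentials \cite{LM}. Vachaspati
\cite{V} constructed inhomogeneous backgrounds with $\beta=0$, called
unexciting, without imposing locality of the coupling, and left the case
of physical, local couplings open.

We obtain three results, in $d\ge2$ space dimensions. Say that an
evolution has finite range if it enlarges the localization region of
every observable by at most a fixed distance.

First, an evolution of finite range that takes the vacuum of one
relativistic theory to that of another conserves energy and momentum in
every state (Theorem 1). No field equation is assumed.

Second, for a free scalar field such an evolution is
$\phi(z)\mapsto\pm\phi(z+a)$ (Theorem 2). Any other number-conserving
dynamics, linear or not, has infinite range.

Third, let the Klein-Gordon field start from the Minkowski vacuum. If the
correlation $\langle\phi\pi+\pi\phi\rangle$ vanishes on one later Cauchy
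surface with bounded particle horizon, then up to that surface the
background is trivial, apart from a conformal rescaling (Theorem 3). This
is the main result. The correlation vanishes in the vacuum of a static
future and in the instantaneous vacuum used in \cite{M}.

Theorem 1 is related to the algebraic Haag theorem of Weiner
\cite{Weiner}, which concerns range zero and assumes the split property
in place of the preservation of the vacuum. Our proof combines the
Bisognano-Wichmann theorem \cite{BW} with the well-known monotonicity of
modular operators \cite{Borchers}. The passage from localization to
analytic multipliers, used for Theorem 2, has a counterpart in the work
of Longo and Witten \cite{LW}. The geometric part of Theorem 3 is closest
to the work of Oksanen, Rakesh and Salo \cite{ORS}. They deduce flatness
from Minkowskian boundary data for metrics that are flat outside a
cylinder, and they too begin by excluding a time advance of light rays.
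Here only the absence of particles is given, and the background may be
curved throughout space.

\section{Preliminaries}

\subsection{Spacetime}

Points of Minkowski space $(\R^{1+d},\eta)$, $d\ge2$, are written
$z=(t,x)$; the signature is $(+,-,\dots,-)$. Let $(M,g)$ be a smooth
globally hyperbolic spacetime. We make two assumptions.

(a) There is a Cauchy surface $S_0$ whose causal past $J^-(S_0)$ is
identified with the Minkowski half-space $t\le0$, with $S_0=\{t=0\}$.

(b) $S\subset I^+(S_0)$ is a smooth spacelike Cauchy surface with bounded
particle horizon:
\begin{equation}
D=\sup_{q\in S}\operatorname{diam}\,(J^-(q)\cap S_0)<\infty .
\label{horizon}
\end{equation}

For example, in a comoving frame let
\begin{equation}
g=dt^2-h_t,\qquad h_t=\delta\ \ (t\le0),\qquad h_t\ge C(t)^{-2}\delta,
\label{comoving}
\end{equation}
where $\delta$ is the Euclidean metric on $\R^d$ and $C$ is continuous
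and positive. Then (a) and (b) hold for every slice $S=\{t=T\}$, $T>0$.

\subsection{Classical field dynamics}

The field equation is
\begin{equation}
(\Box_g+V)\varphi=0,\qquad V=m^2\ \text{on }J^-(S_0),\quad m\ge0,
\label{KG}
\end{equation}
with $V$ smooth and real. A \emph{free solution} is a solution $u$ of
$(\Box_\eta+m^2)u=0$ on all of $\R^{1+d}$. By $\tilde u$ we denote the
solution of (\ref{KG}) that equals $u$ for $t\le0$. The \emph{data} of a
solution on a Cauchy surface are $(\varphi,n\varphi)$, where $n$ is the
future unit normal. For a free solution they refer to $t=0$ unless stated
otherwise. The symplectic form
\begin{equation}
\sigma(u,v)=\int_S(\tilde u\,n\tilde v-\tilde v\,n\tilde u)\,d{\rm vol}
\label{sigma}
\end{equation}
does not depend on the Cauchy surface. We use the following standard
facts.

(F1) The Cauchy problem is well posed for smooth and for distributional
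data, supports propagate causally, and local energy estimates hold in
$H^s\times H^{s-1}$ (\cite{BGP}; \cite{H}, Chapter 23).

(F2) The wave front set of a solution consists of null covectors and is
invariant under the geodesic flow. A nonzero $\zeta\in T_q^*S$ belongs to
the wave front set of the data if and only if at least one of the two
null covectors restricting to $\zeta$ belongs to that of the solution
(\cite{H}, Chapters 8, 23, 26).

(F3) Let $F$ be a distributional free solution and $f$ a smooth real
function whose restriction to $\supp F$ has a maximum at $z$. Then
$\eta^{-1}(df,df)=0$ at $z$. This is Holmgren's theorem (\cite{H},
Theorem 8.6.5).

\subsection{The quantum field and its commutators}

Let $\phi_0$ be the free field on Fock space, $\Omega$ the vacuum, and
$\phi$ the solution of (\ref{KG}) that equals $\phi_0$ for $t\le0$. Put
$\pi=n\phi$. For a real smooth free solution with compactly supported
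data,
\begin{equation}
\phi[u]=\sigma(\phi_0,u)=\int_S(\phi\,n\tilde u-\pi\,\tilde u)\,d{\rm vol},
\qquad [\phi[u],\phi[v]]=i\sigma(u,v).
\label{field}
\end{equation}
The data of $\tilde u,\tilde v$ on $S$ are arbitrary test functions.
Hence (\ref{sigma}) and (\ref{field}) are the canonical commutation
relations on $S$, as is well known \cite{Dimock,Wald}. The contrary
argument in subsection 2.3 of \cite{M} assumes that two equal mode sums
agree term by term up to a permutation, which need not be so.

The vectors
\begin{equation}
Ku=\phi[u]\Omega=(2\omega)^{-1/2}
\big(\widehat{\partial_tu}-i\omega\hat u\big)\big|_{t=0},
\qquad \omega=(m^2+k^2)^{1/2},
\end{equation}
are dense in the one-particle space $L^2(\R^d,dk)$, and
\begin{equation}
(Ku,Kv)=\mu(u,v)+\tfrac i2\sigma(u,v),
\label{product}
\end{equation}
where $\mu$ is the symmetrized two-point function.

\subsection{Absence of particles}

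The condition to be studied is
\begin{equation}
(\Omega,\{\phi(f)\pi(f')+\pi(f')\phi(f)\}\Omega)=0
\qquad\text{for all real }f,f'\in C_c^\infty(S).
\label{empty}
\end{equation}
It says that the state is invariant under $(\phi,\pi)\mapsto(\phi,-\pi)$
on $S$.

In the comoving frame, put $\omega_T=(m^2-\Delta_{h_T})^{1/2}$. The state
in which all occupation numbers of the instantaneous Hamiltonian vanish
has $\langle\phi\phi\rangle=\frac12\omega_T^{-1}$,
$\langle\pi\pi\rangle=\frac12\omega_T$ and
$\langle\phi\pi\rangle=\frac i2$, so it satisfies (\ref{empty}). This
remains true with any other real positive operator in place of
$\omega_T$. Likewise, if the background is static to the future of $S$,
with $S$ orthogonal to the Killing field, its Fock vacuum satisfies
(\ref{empty}). Thus for each of these notions of particle, absence of
particles on $S$ implies (\ref{empty}).

\section{Evolutions of finite range}

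\subsection{Local algebras}

In this section a \emph{theory} consists of a strongly continuous unitary
representation of the connected Poincar\'e group, an invariant vector
$\Omega$, and von Neumann algebras $\mathcal A(O)$ attached to bounded
open sets $O\subset\R^d$ at $t=0$. Translations are $e^{ia\cdot P}$, with
$P=(H,\vec P)$.

For a unit vector $\theta$, let $\mathcal M(\theta,\lambda)$ be generated
by the $\mathcal A(O)$ with $O\subset\{\theta\cdot x>\lambda\}$. We
assume the Bisognano-Wichmann property: $\Omega$ is cyclic and separating
for $\mathcal M(\theta,\lambda)$, and if $e^{G(\theta,\lambda)}$ is the
modular operator, then $e^{isG(\theta,\lambda)}$ represents the boost of
rapidity $-2\pi s$ along $\theta$ that fixes the plane
$\{t=0,\ \theta\cdot x=\lambda\}$. This holds for local algebras
generated by Wightman fields \cite{BW}. In particular it holds for the
free field, where $\mathcal A(O)$ is generated by the $e^{i\phi[u]}$ with
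data supported in $O$.

Consider two theories, the second marked by primes. An \emph{evolution of
range $r$} is a $*$-isomorphism $\alpha$ between their algebras of local
observables such that
\begin{equation}
\alpha(\mathcal A(O))\subset\mathcal A'(O^r),\qquad
\alpha^{-1}(\mathcal A'(O))\subset\mathcal A(O^r),\qquad
O^r=O+\{|x|\le r\}.
\label{range}
\end{equation}
Suppose that $\alpha$ takes the vacuum state to the vacuum state. Then
$UA\Omega=\alpha(A)\Omega'$ defines a unitary operator that implements
$\alpha$, and $U\Omega=\Omega'$. By (\ref{range}),
\begin{equation}
\mathcal M'(\theta,\lambda+r)\subset U\mathcal M(\theta,\lambda)U^*
\subset\mathcal M'(\theta,\lambda-r).
\label{inclusion}
\end{equation}

\subsection{The modular inequality}

If $\mathcal N_1\subset\mathcal N_2$ have a common cyclic and separating
vector, the Tomita operator of $\mathcal N_2$ extends that of
$\mathcal N_1$. Their modular operators therefore satisfy
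$e^{G_2}\le e^{G_1}$ as quadratic forms \cite{Borchers}. By the
L\"owner-Heinz inequality, $e^{\gamma G_2}\le e^{\gamma G_1}$ for
$0<\gamma\le1$. Equivalently, $f(\gamma G_1)\le f(\gamma G_2)$, where
$f(y)=(1+e^y)^{-1}$. Applied to (\ref{inclusion}), this gives an
inequality between bounded operators:
\begin{equation}
f(\gamma G'(\theta,\lambda+r))\le Uf(\gamma G(\theta,\lambda))U^*
\le f(\gamma G'(\theta,\lambda-r)).
\label{squeeze}
\end{equation}

\subsection{Conservation of energy and momentum}

Write $y=\theta\cdot x$. The boost of rapidity $\vartheta$ about the
plane $t=t_0$, $y=y_0$ is
\begin{equation}
\begin{aligned}
t&\mapsto t_0+(t-t_0)\cosh\vartheta+(y-y_0)\sinh\vartheta,\\
y&\mapsto y_0+(y-y_0)\cosh\vartheta+(t-t_0)\sinh\vartheta .
\end{aligned}
\label{boost}
\end{equation}
Take $\vartheta=-2\pi s/\lambda$, $t_0=0$ and $y_0=\lambda+b$, with $b$
fixed. As $\lambda\to\infty$, (\ref{boost}) tends to the time translation
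by $2\pi s$. Hence $e^{isG(\theta,\lambda+b)/\lambda}\to e^{2\pi isH}$
strongly for every $s$. Strong convergence of unitary groups implies
strong convergence of bounded continuous functions of their generators
(\cite{RS}, Theorems VIII.20 and VIII.21), so that
\begin{equation}
f(G(\theta,\lambda+b)/\lambda)\to f(2\pi H).
\end{equation}
The limit does not depend on $b$. With $\gamma=1/\lambda$, both outer
members of (\ref{squeeze}) therefore tend to $f(2\pi H')$. Since $f$ is
injective,
\begin{equation}
UHU^*=H'.
\label{energy}
\end{equation}

Next take (\ref{squeeze}) with $\lambda=0$ and $\gamma=1/t_0$, conjugate
it by $e^{it_0H'}$, and use (\ref{energy}). The three generators become
those of boosts about the planes $t=t_0$, $y=r,0,-r$. For
$\vartheta=-2\pi s/t_0$ and $t_0\to\infty$, each of these boosts tends to
the space translation by $2\pi s\theta$. The same argument gives
$U\,\theta\cdot\vec P\,U^*=\theta\cdot\vec P'$. We have proved:

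\begin{theorem}
An evolution of finite range that takes the vacuum to the vacuum
satisfies $UP^\nu U^*=P'^\nu$ for $\nu=0,\dots,d$. In particular, the two
theories have the same mass spectrum.
\end{theorem}

\section{The free field. Triviality or infinite range}

\subsection{The one-particle space}

Let both theories be free neutral scalar fields, of masses $m$ and $m'$,
and let $U$ be as in Theorem 1. For $d\ge2$ the invariant mass of two or
more particles takes each value on a set of momenta of measure zero. So
the one-particle space is the only eigenspace of $P\cdot P$ in
$\Omega^\perp$. It follows that $m=m'$ and that $U$ preserves this space.
There it commutes with $\vec P$, and so it is multiplication by a
function $\chi(k)$ with $|\chi|=1$. Put
\begin{equation}
\chi_0(k)=\frac{\chi(k)+\overline{\chi(-k)}}{2},\qquad
\chi_1(k)=\frac{\chi(k)-\overline{\chi(-k)}}{2\omega}.
\end{equation}
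Both are locally integrable and tempered.

Let $f,f'$ be real test functions on $\R^d$ whose supports are more than
$r$ apart. By (\ref{range}), the time-zero field $\phi_0(f')$ commutes
strongly with $U\pi_0(f)U^*$ and with $U\phi_0(f)U^*$. The vacuum
expectation values of the two commutators give
\begin{equation}
\int\overline{\hat f'}\chi_0\hat f\,dk=0,\qquad
\int\overline{\hat f'}\chi_1\hat f\,dk=0 .
\end{equation}
Thus $\chi_0$ and $\chi_1$ are Fourier transforms of distributions
supported in $|x|\le r$. By the Paley-Wiener-Schwartz theorem they are
entire functions of exponential type.

\subsection{The complex mass shell}

For $\kappa=(k^0,k)\in\mathbb C^{1+d}$ define
\begin{equation}
X(\kappa)=\chi_0(k)+k^0\chi_1(k),\qquad
Q=\{\kappa:\ (k^0)^2=m^2+k^2\},
\end{equation}
where $k^2=\sum_jk_j^2$. On the real shell $k^0=\omega$ we have
$X(\kappa)=\chi(k)$ and $X(-\kappa)=\overline{\chi(k)}$.

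On $Q$ we can write $X(\kappa)X(-\kappa)-1=E_0(k)+k^0E_1(k)$ with entire
$E_0,E_1$. This vanishes on the real shell, so $E_0^2=(m^2+k^2)E_1^2$ on
$\mathbb C^d$. For $d\ge2$ the polynomial $m^2+k^2$ has simple zeros. At
such a zero the two sides vanish to orders of different parity, unless
$E_0=E_1=0$. Hence
\begin{equation}
X(\kappa)X(-\kappa)=1\qquad\text{on }Q.
\label{unit}
\end{equation}

The set $Q$ is simply connected: it has the homotopy type of the sphere
$S^d$ if $m>0$, and it is a cone if $m=0$. Therefore $X=e^Y$ on $Q$,
where $Y$ is locally the restriction of a holomorphic function. The
exponential bound and (\ref{unit}) give
\begin{equation}
|\operatorname{Re}Y|\le C(1+|k|).
\label{growth}
\end{equation}
Split $Y=Y_0(k)+k^0Y_1(k)$ into parts even and odd in $k^0$. The
functions $Y_0,Y_1$ are holomorphic where $m^2+k^2\ne0$ and are locally
bounded on $\mathbb C^d$, so they are entire. Both parts obey
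(\ref{growth}). In particular $Y_0$ is affine.

To find $Y_1$, fix a real unit vector $\theta$ and put $k=\zeta\theta$.
For $m>0$ use the parametrization
\begin{equation}
\zeta=\tfrac m2(w-w^{-1}),\qquad k^0=\tfrac m2(w+w^{-1}),\qquad w\ne0 .
\end{equation}
Then $k^0Y_1$ is holomorphic in $w$, with real part $O(|w|+|w|^{-1})$.
Its Laurent series thus contains only $w^{-1},1,w$. So $Y_1(\zeta\theta)$
is bounded, and equals $Y_1(0)$. For $m=0$ take $k^0=\zeta$. Then
$\zeta Y_1(\zeta\theta)$ is affine, with the same conclusion. Hence $Y_1$
is constant and $Y$ is affine in $\kappa$.

The real part of $Y$ vanishes on the real shell, which lies in no
hyperplane. Together with (\ref{unit}), this yields
\begin{equation}
\chi=\varepsilon e^{ia\cdot\kappa},\qquad a\in\R^{1+d},\quad
\varepsilon=\pm1 .
\end{equation}

\subsection{The Fock space}

Let $N$ be the number operator. The operator
$U_1=\varepsilon^Ne^{-ia\cdot P}U$ has finite range and fixes $\Omega$
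and every one-particle vector. Fix $u$ and put
$\phi_1=U_1\phi[u]U_1^*$, so that $\phi_1\Omega=\phi[u]\Omega$.

Let the data of $v$ be supported in a fixed half-space sufficiently far
from those of $u$. Then $e^{i\phi[v]}$ commutes with both $\phi_1$ and
$\phi[u]$. The two operators therefore agree on $e^{i\phi[v]}\Omega$,
which is a multiple of the exponential vector $\mathcal E(iKv)$. The
vectors $iKv$ form a real subspace $L$, and $L+iL$ is dense in the
one-particle space, since $\Omega$ is cyclic for the half-space.

Suppose that $(\Psi,(\phi[u]\pm i)\mathcal E(\psi))=0$ for all
$\psi\in L$, for one of the signs. This expression is an entire function
of $\psi$, so it vanishes for all $\psi$. The exponential vectors span a
core for $\phi[u]$, whence $\Psi=0$. Thus $\phi[u]$ is essentially
self-adjoint on a domain where it agrees with the self-adjoint operator
$\phi_1$, and $\phi_1=\phi[u]$. So $U_1$ commutes with all Weyl operators
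and fixes $\Omega$, which gives $U_1=1$. We have proved:

\begin{theorem}
Let $d\ge2$. If an evolution of finite range between free neutral scalar
fields takes the vacuum to the vacuum, then the masses are equal and
$U=\varepsilon^Ne^{ia\cdot P}$ with $\varepsilon=\pm1$. That is,
$U\phi_0(z)U^*=\varepsilon\phi_0(z+a)$.
\end{theorem}

\section{Absence of particles and geometry}

We return to (\ref{KG}) and assume (a), (b) and (\ref{empty}).

\subsection{The reflection}

For a free solution $u$, let $\Theta u$ be the free solution for which
$\widetilde{\Theta u}$ has the data $(\tilde u,-n\tilde u)$ on $S$. Let
$\Theta_0u(t,x)=u(-t,x)$. Both maps are involutions and reverse $\sigma$.
The map $\Theta_0$ preserves $\mu$. By (\ref{field}) and (\ref{empty}),
so does $\Theta$.

By (\ref{product}), $Ku\mapsto K\Theta\Theta_0u$ then extends to a
unitary operator. Its second quantization fixes $\Omega$ and takes
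$\phi[u]$ to $\phi[\Theta\Theta_0u]$. By (F1) and (\ref{horizon}) it has
range $D$. Theorem 2 gives
$\Theta u(t,x)=\varepsilon u(a^0-t,x-\vec a)$, and $\Theta^2=1$ forces
$\vec a=0$. With $a^0=2\tau$,
\begin{equation}
\Theta u(t,x)=\varepsilon u(2\tau-t,x).
\label{reflection}
\end{equation}
By linearity and continuity, this holds for all complex distributional
free solutions.

\subsection{Reflected light rays}

For $x\in S_0$ consider the compact set
\begin{equation}
Z_x=J^-(J^+(x)\cap S)\cap S_0 .
\end{equation}
We show that
\begin{equation}
\tau>0,\qquad |x-y|\le2\tau\quad\text{for all }y\in Z_x .
\label{noadvance}
\end{equation}

An elementary remark is needed. Let a future-directed null geodesic
$\gamma$ run from $y$ to $q$, and put $\zeta=g(\dot\gamma,\cdot)$. A
curve leaving $q$ with tangent $w$, $\zeta(w)>0$, enters $I^+(y)$ at
once. Indeed, the squared interval from a slightly earlier point of
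$\gamma$ has at $q$ a differential that is a positive multiple of
$\zeta$. In the same way, a curve leaving $y$ with $\zeta(w)<0$ enters
$I^-(q)$ at once.

Let $y$ be a point of $Z_x$ farthest from $x$. It is not interior to
$Z_x$, so
\begin{equation}
J^+(x)\cap I^+(y)\cap S=\emptyset .
\label{disjoint}
\end{equation}
Choose $q\in J^+(x)\cap J^+(y)\cap S$. Since $q\notin I^+(y)$, a null
geodesic $\gamma_y$ joins $y$ to $q$. By the remark, $q$ is a limit of
points of $I^+(y)\cap S$. So $q\notin I^+(x)$ by (\ref{disjoint}), and a
null geodesic $\gamma_x$ joins $x$ to $q$.

Let $\zeta_x,\zeta_y$ be the future-directed covectors of these geodesics
at $q$. Their restrictions to $T_qS$ are nonzero. By the remark and
(\ref{disjoint}), they are not both positive on any vector of $T_qS$.
After a positive rescaling,
\begin{equation}
\zeta_x|_{T_qS}=-\zeta_y|_{T_qS}.
\label{law}
\end{equation}

Now take the free solution
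\begin{equation}
u(t,x')=\int e^{i\omega t-ik\cdot(x'-x)}\,\frac{dk}{2\omega}.
\end{equation}
Its wave front set consists of the null lines through $(0,x)$ with their
future-directed tangent covectors (\cite{RS}, Section IX.10). By
(\ref{reflection}), that of $\Theta u$ consists of the null lines through
$(2\tau,x)$ with their past-directed ones. Every inextendible null
geodesic of $M$ enters $t<0$. By (F2), the wave front set of
$\widetilde{\Theta u}$ therefore contains only past-directed covectors.

Again by (F2), $\zeta_x$ is in the wave front set of $\tilde u$. Hence
its restriction is in the wave front set of the data of $\tilde u$ on
$S$, which is also that of the data of $\widetilde{\Theta u}$. By
(\ref{law}), the past-directed null covector with this restriction is
$-\zeta_y$. So $-\zeta_y$ is in the wave front set of
$\widetilde{\Theta u}$.

Consequently the continuation of $\gamma_y$ to $t<0$ lies on a null line
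through $(2\tau,x)$. If $(1,\theta)$ is the tangent of $\gamma_y$ at $y$,
this means
\begin{equation}
x=y+2\tau\theta .
\end{equation}
By the remark, $y+s\theta\in I^-(q)\cap S_0\subset Z_x$ for small $s>0$.
The choice of $y$ then gives $|s-2\tau|\le|2\tau|$. So $\tau>0$, and
(\ref{noadvance}) follows.

\subsection{Localization at a point}

Fix $p\in J^+(S_0)\cap J^-(S)$ and define the compact sets
\begin{equation}
A=J^-(p)\cap S_0,\qquad B=J^-(J^+(p)\cap S)\cap S_0 .
\end{equation}
For $x\in A$ we have $B\subset Z_x$, so that
\begin{equation}
|x-y|\le2\tau\qquad(x\in A,\ y\in B).
\label{AB}
\end{equation}

By (F1), there is a distributional free solution $F\ne0$, with data
supported in $A$, such that $\tilde u(p)=\sigma(F,u)$ for all smooth $u$.
Suppose that the data of $u$ at $t=2\tau$ vanish near $B$. By
(\ref{reflection}), so do the data of $\Theta u$ at $t=0$. Then the data
of $\widetilde{\Theta u}$ on $S$, and hence those of $\tilde u$, vanish
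near $J^+(p)\cap S$. This gives $\tilde u(p)=0$. Thus the data of $F$ at
$t=2\tau$ are supported in $B$.

For a unit vector $\theta$ put
\begin{equation}
w_\theta(t,x)=t-\theta\cdot x+\min_{x'\in A}\theta\cdot x' .
\end{equation}
Let $(t,x)\in\supp F$. If $t\le0$, then $x$ is within distance $-t$ of
$A$, and so $w_\theta\le0$. If $t\ge2\tau$, then $x$ is within distance
$t-2\tau$ of $B$, and so $w_\theta\ge0$ by (\ref{AB}). For any
$\theta,\theta'$, the function $f=-w_\theta w_{\theta'}$ is therefore
nonpositive on $\supp F$ outside the compact set
$\supp F\cap\{0\le t\le2\tau\}$.

If $f$ were positive somewhere on $\supp F$, then $\theta\ne\theta'$ and
$f$ would have a positive maximum on $\supp F$. At that maximum
\begin{equation}
\eta^{-1}(df,df)=2w_\theta w_{\theta'}(1-\theta\cdot\theta')<0,
\end{equation}
contrary to (F3). Hence
\begin{equation}
\supp F\subset C_+\cup C_-,\qquad
C_\pm=\{z:\ \pm w_\theta(z)\ge0\text{ for all }\theta\}.
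\end{equation}

The sets $C_\pm$ are closed. Since $w_\theta+w_{-\theta}=2t+{\rm const}$,
time is bounded below on $C_+$ and above on $C_-$. If they were disjoint,
$F$ would be the sum of a solution vanishing at early times and a
solution vanishing at late times, so $F=0$. Therefore all $w_\theta$
vanish at one point $z_0=(t_0,x_0)$, and $C_\pm$ are the solid light
cones of $z_0$. The data of $F$ at $t_0$ are thus supported at $x_0$.

Let $s=\lfloor d/2\rfloor+1$. By (F1) and the Sobolev embedding,
$\tilde u(p)$ is bounded by the $H^s\times H^{s-1}$ norm of the data of
$u$ at $t=0$, and so by their norm at $t_0$. Hence $F(t_0)\in H^{1-s}$
and $\partial_tF(t_0)\in H^{-s}$. A nonzero distribution of order $j$
supported at a point lies in $H^{-s'}$ only if $s'>j+d/2$. So $F(t_0)=0$,
and $\partial_tF(t_0)$ is a multiple of the delta function. Writing
$\Phi(p)=z_0$, we obtain
\begin{equation}
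\tilde u(p)=c(p)\,u(\Phi(p)),\qquad c(p)\ne0,
\label{point}
\end{equation}
for every smooth free solution. On $J^-(S_0)$ this holds with $c=1$ and
$\Phi={\rm id}$, so it holds on all of $J^-(S)$.

\subsection{The metric}

For $m=0$, insert $u=1$ and $u=z^\nu$ in (\ref{point}). For $m>0$, insert
$u=e^{\pm\kappa\cdot z}$ with real $\kappa$, $\kappa\cdot\kappa=-m^2$;
such $\kappa$ span $\R^{1+d}$. Taking ratios shows that $\Phi$, and then
$c$, are uniquely determined and smooth. In particular $c>0$.

The value and differential of $\tilde u$ at $p$ can be prescribed at
will. By (\ref{point}), $d\Phi$ is therefore invertible. The 2-jets of
free solutions at a point are restricted only by the field equation.
Hence there is a function $b$ such that, for all smooth $w$,
\begin{equation}
(\Box_g+V)(c\,w\circ\Phi)=b\,[(\Box_\eta+m^2)w]\circ\Phi .
\label{intertwine}
\end{equation}
The terms of second order show that $b$ is smooth and nonzero, hence
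positive, and that $g=\rho^2\Phi^*\eta$ with $\rho=(c/b)^{1/2}$. In the
local coordinates $\Phi$ we then have
$\Box_g=\rho^{-d-1}\partial_\nu\rho^{d-1}\partial^\nu$. The terms of
first order show that $c\rho^{(d-1)/2}$ is constant, so
$c=\rho^{-(d-1)/2}$.

Let $\mathcal R$ be the scalar curvature of $g$, with the sign convention
of \cite{BD}, and let $\xi_c=(d-1)/4d$. Conformal covariance reads
\begin{equation}
(\Box_g+\xi_c\mathcal R)(c\,w\circ\Phi)=c\rho^{-2}(\Box_\eta w)\circ\Phi .
\label{conformal}
\end{equation}
Comparison with (\ref{intertwine}) gives $V=\xi_c\mathcal R+m^2\rho^{-2}$.

For $q\in S$, the functional $u\mapsto\tilde u(q)$ is even under
$\Theta$. By (\ref{reflection}) and (\ref{point}), $\varepsilon=1$ and
$\Phi(q)$ lies in the plane $t=\tau$. The functional
\begin{equation}
n\tilde u(q)=(nc)\,u(\Phi(q))+c\rho^{-1}\partial_tu(\Phi(q))
\label{normal}
\end{equation}
is odd under $\Theta$, whence $nc=0$ on $S$.

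Finally, $(d\Phi)^{-1}\partial_t$ is a future timelike vector field on
$J^-(S)$. Each of its maximal integral curves is past inextendible,
crosses $S_0$ at exactly one point $x$, and ends on $S$. The map $\Phi$
takes this curve bijectively onto $(-\infty,\tau]\times\{x\}$. So $\Phi$
is a diffeomorphism onto the half-space $t\le\tau$.

\subsection{The criterion}

Conversely, let $\Phi$ and $\rho$ have the properties just found. By
(\ref{conformal}), $\phi=c\,\phi_0\circ\Phi$. By (\ref{normal}),
$\pi=c\rho^{-1}(\partial_t\phi_0)\circ\Phi$ on $S$. Then (\ref{empty})
follows from the same property of the Minkowski vacuum at $t=\tau$. We
have proved:

\begin{theorem}
Assume {\rm(a)} and {\rm(b)}, and let the field obey {\rm(\ref{KG})} and
be in the vacuum state for $t\le0$. Then {\rm(\ref{empty})} holds if and
only if there are $\tau>0$, a smooth function $\rho>0$, and a
diffeomorphism $\Phi:J^-(S)\to\{t\le\tau\}$, equal to the identity for
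$t\le0$, such that
\begin{equation}
g=\rho^2\Phi^*\eta,\qquad V=\xi_c\mathcal R+m^2\rho^{-2},\qquad
n\rho|_S=0 .
\label{criterion}
\end{equation}
\end{theorem}

\section{Applications to cosmology}

\subsection{Coupling to curvature}

Let $V=m^2+\xi\mathcal R$, and let (\ref{empty}) hold. From
(\ref{criterion}), and from (\ref{conformal}) with $w=1$,
\begin{equation}
(\xi-\xi_c)\mathcal R=m^2\big(c^{4/(d-1)}-1\big),\qquad
\Box_gc+\xi_c\mathcal Rc=0 .
\label{ceq}
\end{equation}
If $\xi=\xi_c$ and $m>0$, the first equation gives $c=1$. If
$\xi\ne\xi_c$, it shows that $\mathcal R$ is a smooth multiple of $c-1$.
The second is then a homogeneous linear wave equation for $c-1$. Since
$c-1$ vanishes for $t\le0$, again $c=1$.

Thus, \emph{unless $m=0$ and $\xi=\xi_c$, absence of particles on $S$
implies that $J^-(S)$ is isometric to a half-space of Minkowski space.}
In the exceptional case $J^-(S)$ is conformal to a half-space, which is a
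converse to Parker's result \cite{Parker}.

\subsection{The comoving frame}

For the metric (\ref{comoving}), the lines $x={\rm const}$ are geodesics
parametrized by proper time. An isometry $\Phi$ that is the identity for
$t\le0$ is therefore the identity everywhere. So for
$(m,\xi)\ne(0,\xi_c)$, absence of particles at time $T$ implies
\begin{equation}
h_t=\delta\qquad\text{for all }t\le T .
\end{equation}
This includes the minimally coupled field of \cite{M}. Once the metric
has changed anywhere, the field never returns to its instantaneous
vacuum, whatever the later history of the metric.

\subsection{The number-conserving dynamics}

Let $h_t=R^2(t)\delta$, with $R=1$ outside $[0,T]$, and let $m>0$. The
dynamics of \cite{M} fixes the vacuum and multiplies one-particle wave
functions by $e^{-i\alpha(k)}$, where
\begin{equation}
\alpha(k)=\int_0^T\big(m^2+k^2/R^2\big)^{1/2}dt .
\end{equation}
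Suppose that it has finite range. Since $\alpha$ is even, Theorem 2 gives
$\alpha=b\omega+b'$ with constants $b,b'$. The expansion for large $|k|$
and the value at $k=0$ yield
\begin{equation}
b'=0,\qquad b=\int_0^T\frac{dt}{R}=\int_0^TR\,dt=T .
\end{equation}
Then $\int_0^T(R+R^{-1}-2)\,dt=0$, so $R\equiv1$. For every other scale
factor, this dynamics propagates influence over arbitrarily large
distances within the time $T$. By Theorem 2, no number-conserving
modification avoids this, except a translation combined with a sign.

\subsection{The scope of the assumptions}

Finite duration cannot be replaced by an exponential approach to the
asymptotic regions. The familiar reflectionless potential (see \cite{LM})
\begin{equation}
V=m^2+\frac{2\nu^2}{\cosh^2\nu t},\qquad
\varphi_k=(\nu\tanh\nu t+i\omega)\,e^{-i\omega t+ik\cdot x},
\end{equation}
has $\beta=0$ for all $k$. For $m>0$ it describes a conformally coupled
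field in a universe with $R^2=V/m^2$, $t$ being conformal time. The plane
waves of \cite{Gibbons} do not satisfy (a). Spatially closed universes do
not satisfy it either, and we make no claim about them.

\section{An application to unexciting backgrounds}

\subsection{A local scalar coupling}

The problem posed in Section VI of \cite{V} for a scalar background
corresponds to $g=\eta$ and $V=m^2+\lambda\varphi_{\rm b}^2(t,x)$. Let
$V$ be any smooth real function that equals $m^2$ for $t\le0$, with no
restriction at spatial infinity. Assumption (b) holds for $S=\{t=T\}$,
with $D=2T$.

If (\ref{empty}) holds, then $\mathcal R=0$ and (\ref{conformal}) give
$\Box_\eta c=0$, so $c=1$. By (\ref{criterion}),
\begin{equation}
V=m^2\qquad\text{for all }t\le T .
\end{equation}
Thus \emph{no nontrivial local potential takes the free vacuum, in a
finite time, to itself or to the ground state of any static potential.}

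\section{Particle creation in almost every mode}

\subsection{All or nothing}

Let the metric be (\ref{comoving}), with $h_t=\delta$ and $V=m^2>0$ for
$t\ge T$ as well as for $t\le0$. Let $h$, $h^{-1}$ and $V$ be bounded
together with all their derivatives. Let $e_k$ be the solution that
equals $e^{-i\omega t+ik\cdot x}$ for $t\ge T$, and put
\begin{equation}
b_k=(\partial_t+i\hat\omega)e_k\big|_{t=0},\qquad
\hat\omega=(m^2-\Delta)^{1/2}.
\end{equation}
The function $b_k$ measures the initial negative-frequency part of $e_k$.
The coefficients $\beta_{kk'}$ vanish for all $k'$ exactly when $b_k=0$.

By (F1), the data of $e_k$ at $t=0$ are holomorphic in $k$ for
$|\operatorname{Im}k|<m$. They are $O(e^{|\operatorname{Im}k||x|})$ with
all derivatives, locally uniformly in $k$, and for real $k$ the constants
grow polynomially. Now $\hat\omega=\hat\omega^{-1}(m^2-\Delta)$, and the
convolution kernel of $\hat\omega^{-1}$ is integrable against
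$e^{m'|x|}$ for every $m'<m$. So $b_k(x)$ is real analytic in $k$ for
each $x$.

Hence $b_k$ vanishes either on a set of $k$ of measure zero or for all
$k$. In the latter case every wave packet of positive frequency in the
future has positive frequency in the past. The final state is then the
vacuum, and Theorem 3 applies. With subsections 5.2 and 6.1 this gives
the following conclusion.

\emph{Under the assumptions of this section, every metric
$h_t\not\equiv\delta$ with $V=m^2+\xi\mathcal R$, and every potential
$V\not\equiv m^2$ in flat spacetime, excites almost every mode $k$.}

\end{document}
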